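\documentclass[twocolumn,aps,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\NeqFour{{\cal N}=4}
\def\Section#1{\vskip.2cm\noindent{\it #1.}}
\newcommand{\Result}[2]{\vskip.15cm\noindent{\bf #1.} {\it #2}\vskip.15cm}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\eqn}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{Where Dual Conformal Structure Ends in the Nonplanar Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonplanar integrands of the two-loop four- and five-point amplitudes of $\NeqFour$ super-Yang--Mills theory have hidden symmetries of dual conformal type, and the same has been conjectured for all amplitudes of the theory. We settle this conjecture for transformations that, like dual conformal ones, are polynomial in the loop momenta and have no pole at infinity. Without assuming dual coordinates, we find all such transformations of cubic diagrams with any number of loops and legs, excluding only self-energy insertions and vertex corrections on a leg. They can change ratios of external invariants only if the diagram is planar, or becomes planar when one massless leg is removed. As a consequence the conjecture fails, in every local representation, at two loops from six points on and at all higher loop orders from four points on. We also show that on unitarity cuts with one displaced leg the symmetry does persist, for all loop orders, multiplicities and helicities.
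\end{abstract}
\maketitle

\Section{Introduction}
Dual conformal symmetry~\cite{DHSS,DHKS,BHT} is responsible for much of what is known about planar $\NeqFour$ super-Yang--Mills (sYM) theory. It constrains the numerators of loop integrands, removes their poles at infinity, and combines with ordinary superconformal symmetry into a Yangian~\cite{Yangian}. Several of its consequences are also seen at subleading color. In the examples of Refs.~\cite{LogSing} the full amplitude takes the form
\begin{equation}
\mathcal M=\sum(\text{color factor})\times\text{PT}\times\int\mathcal I\,,
\label{eq:rep}
\end{equation}
where PT is a Parke--Taylor factor and each $\mathcal I$ is a local integrand with logarithmic singularities and no poles at infinity.

Bern, Enciso, Shen and Zeng~\cite{BESZ}, building on Ref.~\cite{BEIZ}, found a symmetry behind these examples. Call a diagram planar if it can be drawn with all legs on the outer boundary, and next-to-planar if removing one massless leg $p$ makes it planar. The dual conformal boost along $p$ rescales every propagator of a next-to-planar diagram. They showed that all integrands in \eqn{eq:rep} at two loops and four or five points are invariant under such boosts. They conjectured that analogous symmetries exist at every loop order and multiplicity.

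Chicherin, Henn and Sokatchev~\cite{CHS} worked out the consequences of these directional boosts after integration, and noted that the construction itself does not reach beyond next-to-planar diagrams. The same boosts act on form factors with a lightlike operator momentum, as checked through four loops and as expected from periodic Wilson loops~\cite{FormFactors}. For double-trace amplitudes, general dual conformal transformations act as a redundancy that twists the periodicity~\cite{BTS}. Meanwhile the two-loop MHV integrand has been constructed at all multiplicities~\cite{BHLMT}, and the full-color six-point symbol has been obtained~\cite{SixPoint}. To our knowledge it has remained open whether the diagrams needed there have some other symmetry.

Here we ask which diagrams have a symmetry of dual conformal type at all. We answer this for cubic diagrams by solving for all transformations that are local and regular at infinity (Theorem~1). Besides the known boosts there are just two families, and both fix the external momenta. We deduce that the conjecture is false in every case beyond one loop that Ref.~\cite{BESZ} left open (Theorem~2). Finally we extend the positive result of Ref.~\cite{BESZ} to next-to-planar cuts with any number of loops and legs (Theorem~3).

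\Section{Local transformations}
We work with complex momenta in $D=4$. A diagram $G$ has internal lines $e$ with momenta $k_e$ and inverse propagators $\rho_e=k_e^2$, and $m\ge4$ legs $p_i$. A leg may be massive, in which case it stands for several particles. The legs are generic: $p_i\cdot p_j\neq0$ for $i\ne j$, any three are linearly independent, and so are any four if $m\ge5$.

It is useful to write a conformal boost of a dual point $x$ as
\begin{align}
K_b(x)&=\tfrac12M(b,x)x\,,\nonumber\\
M(b,y)k&=(y\cdot k)\,b-(b\cdot k)\,y-(b\cdot y)\,k\,.
\label{eq:M}
\end{align}
The expression $M(b,y)k$ is symmetric in $y$ and $k$. The matrix $M(b,y)$ lies in the algebra $\mathfrak g$ of Lorentz transformations and dilatations. A line with $k=x-x'$ transforms as
\begin{equation}
\delta k=\tfrac12M(b,x+x')k\,,\quad \delta k^2=-b\cdot(x+x')\,k^2\,.
\label{eq:boost}
\end{equation}
If $p^2=0$ then $K_p(x+p)=K_p(x)$. This is why $K_p$ also acts on next-to-planar diagrams, whose dual points are defined only up to multiples of $p$.

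For a general diagram we consider any infinitesimal transformation that respects momentum conservation, with $\delta k_e$ polynomial in the loop momenta and $\delta p_i$ independent of them. The coefficients may be arbitrary functions of the external momenta. We call it {\it admissible} if it has two properties.

First, it is local: $\delta\rho_e=w_e\rho_e$ with polynomial weights $w_e$. Any symmetry of an integrand with poles at $\rho_e=0$ has this property, since otherwise the variation would have a pole of higher order.

Second, it has no pole at infinity. By this we mean that its action on the inverted momenta,
\begin{equation}
\delta\Big(\frac{k_e}{k_e^2}\Big)=\frac1{k_e^2}\Big(\delta k_e-2k_e\frac{k_e\cdot\delta k_e}{k_e^2}\Big),
\end{equation}
stays bounded when the loop momenta grow along a generic direction. The bracket is a reflection of $\delta k_e$, so the condition says exactly that $\delta k_e$ is at most quadratic in the loop momenta. Dual conformal and directional boosts are admissible.

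\Section{Two further families}
Before the general analysis we exhibit the other transformations that it produces. A {\it crossed end} is a subdiagram with at least one loop that is attached by two lines, carries exactly two legs $p,q$, both massless, and can be drawn in a disk with legs and lines alternating around the boundary. The simplest example is the one-loop box inside the crossed double box. The boundary dual points can be taken as $0,q,\ell-p,\ell$, so that the two lines carry $\ell$ and $\ell-P$, with $P=p+q$.

For $\kappa$ orthogonal to $p$ and $q$, define $H(y,k)$ by
\begin{equation}
z\cdot H(y,k)=-\frac1{p\cdot q}\det\begin{pmatrix}p\cdot y&p\cdot k&p\cdot z\\ q\cdot y&q\cdot k&q\cdot z\\ \kappa\cdot y&\kappa\cdot k&\kappa\cdot z\end{pmatrix}.
\end{equation}
Then $H(y,p)=-M(\kappa,y)p$ and $H(y,q)=M(\kappa,y)q$. It follows that the conformal Killing vector
\begin{equation}
\delta x=K_\kappa(x)-\tfrac12M(\kappa,\ell)x+\tfrac12H(\ell,x)
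\label{eq:third}
\end{equation}
vanishes at all four boundary points. Applying it to the inner dual points, with the rest of $G$ fixed, gives an admissible transformation. It is of the loop-by-loop kind used for integration by parts in Ref.~\cite{BEIZ}.

The second family acts on diagrams that are not next-to-planar. On a crossed end, $K_p$ gives $\delta\ell=K_p(\ell)$, $\delta p=0$ and $\delta q=-(p\cdot q)q$. Using $\ell-x$ in place of $x$ as dual points, $K_q$ gives the same with $p\leftrightarrow q$. Their sum, together with a dilatation by $p\cdot q$, fixes both legs and gives
\begin{equation}
\delta\ell=K_P(\ell)+\tfrac12P^2\ell\,.
\label{eq:fourth}
\end{equation}
This conformal Killing vector vanishes at $0$ and $P$, and it is unchanged under $(\ell,P)\to(-\ell,-P)$. Now let $G$ consist of two crossed ends joined by a planar part, possibly empty, with no legs and with outer dual points $0$ and $P$. We can act with \eqn{eq:fourth} on the dual points of that part, and with the above combination on each end. The three actions agree on the shared lines.

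As an example, take the three-loop diagram whose ends are two boxes, with numerator $(\ell-p)^2(\ell+p')^2$, where $p'$ is a leg of the second box. Each box with its numerator factor has weight $P\cdot\ell-P^2/2$, while $d^4\ell/[\ell^2(\ell-P)^2]$ has weight $P^2-2P\cdot\ell$. This integrand is therefore invariant.

\Result{Theorem 1}{Let $G$ be a cubic one-particle irreducible diagram with at least two loops and $m\ge4$ generic legs. Assume that every subdiagram that contains a loop and is attached by two lines carries at least two legs. Then the admissible transformations of $G$ are spanned by Lorentz transformations, the dilatation, and

(i) the dual conformal boosts, if $G$ is planar;

(ii) the boost $K_p$, for each massless leg $p$ whose removal makes $G$ planar;

(iii) the transformations \eqref{eq:third}, for each crossed end;

(iv) the transformation \eqref{eq:fourth}, if $m=4$ and $G$ consists of two crossed ends joined by a planar part.}

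Only (i) and (ii) can change ratios of external invariants. The proof occupies the next four sections.

\Section{Vertex equations}
Let $\delta$ be admissible. The vector $\delta k_e-\frac12w_ek_e$ is orthogonal to $k_e$, and the components of $k_e$ are independent loop variables. It is therefore an antisymmetric polynomial matrix acting on $k_e$. So we can write
\begin{equation}
\delta k_e=A_ek_e\,,\qquad A_e\in\mathfrak g\,,
\end{equation}
with $A_e$ of degree at most one in the loop momenta.

Let $u$ be a cycle, or a linear combination of cycles, with flow $u_f$ through line $f$. Under the shift $k_f\to k_f+u_fy$ the matrix $A_e$ changes by a term linear in $y$. We denote the action of this term on a vector $k$ by $T_e(u)(y,k)$. We will find that each $T_e(u)$ has the form
\begin{equation}
[c,a](y,k)\equiv M(c,y)k+\epsilon(a,y,k)\,,
\label{eq:ca}
\end{equation}
where $c$ and $a$ are vectors and $\epsilon$ is the Levi-Civita tensor with one free index. This map lies in $\mathfrak g$ as a function of either argument.

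\Result{Lemma 1}{Let $T$ be bilinear, with $T(y,\cdot)\in\mathfrak g$ for all $y$ and $T(\cdot,p)\in\mathfrak g$ for all $p$ in a subspace $S$ of dimension at least three. Then $T=[c,a]$ for some $c,a$.}

To see this, subtract a suitable $[c,0]$ so that $k\cdot T(y,k)=0$. For $p\in S$ we have $y\cdot T(y,p)=\varphi(p)y^2$ with $\varphi$ linear. Setting $y=p$ gives $\varphi=0$, because $p^2$ does not vanish identically on $S$. Hence $p\cdot T(y,y)=-y\cdot T(y,p)=0$, and $T(y,y)$ takes values in $S^\perp$, which has dimension at most one. Since $y\cdot T(y,y)=0$ for all $y$, it vanishes. Thus $z\cdot T(y,k)$ is totally antisymmetric, as claimed.

We say that $T$ {\it annihilates} $p$ if $T(y,p)=0$ for all $y$.

\Result{Lemma 2}{Let $[c,a]$ annihilate a leg $p$. If $p$ is massive, then $c=0$ and $a\propto p$. If $p$ is massless, then $c\cdot p=a\cdot p=0$, and $c\propto p$ if and only if $a\propto p$. If $[c,a]$ annihilates two legs, it is zero.}

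Indeed, $y\cdot[c,a](y,p)=-(c\cdot p)y^2$, so $c\cdot p=0$. What remains is
\begin{equation}
(y\cdot p)\,c-(c\cdot y)\,p+\epsilon(a,y,p)=0\,.
\label{eq:annih}
\end{equation}
This shows that $c\propto p$ is equivalent to $a\propto p$, and $y=p$ gives $p^2c=0$. Contracting with $a$ shows that $c\propto p$ or $a\cdot p=0$, so for massless $p$ we have $a\cdot p=0$ either way. For two legs $p,q$, add \eqn{eq:annih} at $y=q$ to the same equation with $p\leftrightarrow q$. This gives $c=0$. Then $a$ is parallel to both legs and vanishes.

We now impose momentum conservation. At a {\it junction}, where three internal lines with outgoing momenta meet, it reads
\begin{equation}
(A_1-A_3)k_1+(A_2-A_3)k_2=0\,.
\end{equation}
Here $k_1$ and $k_2$ are independent loop variables. The terms of first order in them show that both differences are linear in $k_1,k_2$ alone. The terms quadratic in $k_1$, and those quadratic in $k_2$, force the corresponding coefficients to have the form $[0,a]$. The mixed term equates a map that lies in $\mathfrak g$ in one argument with a map that lies in $\mathfrak g$ in the other, so Lemma~1 applies. The general solution has vectors $g,a_1,a_2,a_3$ attached to the junction, with
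\begin{equation}
T_i(u)-T_j(u)=[\,u_l\,g,\;u_ia_i-u_ja_j\,]
\label{eq:junction}
\end{equation}
for $(i,j,l)$ a cyclic permutation of $(1,2,3)$. Reversing the cyclic order reverses the sign of $g$.

At a vertex with a leg we have $k_2=k_1+p$ and
\begin{equation}
(A_2-A_1)k_1+A_2\,p=\delta p\,.
\label{eq:legvertex}
\end{equation}
The quadratic terms give $A_2-A_1=\epsilon(a,k_1,\cdot)+B$ with constant $B\in\mathfrak g$. Together with the linear terms this yields
\begin{equation}
T_2(u)-T_1(u)=[0,u_1a]\,,\quad T_2(u)(y,p)=-u_1By\,.
\label{eq:leg}
\end{equation}

Since $G$ is connected, all differences $T_e(u)-T_f(u)$ have the form \eqref{eq:ca}. By \eqn{eq:leg}, $T_e(u)(\cdot,p)\in\mathfrak g$ for every line $e$ and every leg $p$. The legs span at least three dimensions, so Lemma~1 gives $T_e(u)=[c_e(u),a_e(u)]$. Equations \eqref{eq:junction} and \eqref{eq:leg} then imply two rules.

(A) If $u$ avoids a vertex, then $T_e(u)$ is the same for all lines at that vertex. It annihilates the leg there, if there is one.

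(B) If $u$ is a simple cycle with unit flow, then $c_e(u)$ is the same for all lines $e$ of $u$.

\Section{A sum rule for faces}
We use standard facts about graphs, namely the theorems of Menger and Kuratowski and the properties of three-connected planar graphs~\cite{Diestel}. Call a cubic graph three-connected if it cannot be split by cutting two edges. This includes the two-loop vacuum graph.

Consider a subgraph of $G$ that is a subdivision of a planar three-connected cubic graph. Orient the boundaries $u_h$ of all its faces coherently, so that $\sum_hu_h=0$. The lines of the subgraph that are not on $u_h$ are connected to each other through vertices not on $u_h$. By rule (A) they share one value of $T_e(u_h)$, which we call $T_h=[c_h,a_h]$.

At a trivalent vertex of the subgraph, number the lines in the cyclic order of the drawing. The two faces $h,h'$ that border line 3 have flows $(0,1,-1)$ and $(-1,0,1)$, and \eqn{eq:junction} gives
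\begin{align}
T_3(u_h)&=T_h+[g,-a_3]\,,\nonumber\\
T_3(u_{h'})&=T_{h'}+[g,a_3]\,.
\label{eq:border}
\end{align}
Every other face $h''$ has $T_3(u_{h''})=T_{h''}$. Summing over all faces, we obtain
\begin{equation}
\sum_hT_h=[-2g,0]\,.
\label{eq:sumrule}
\end{equation}
In particular $g$ is the same at all trivalent vertices of the subgraph.

To apply this, group the junctions of $G$ into {\it blocks}. Two junctions lie in the same block if cutting two lines cannot separate them. A block $X$ is a three-connected cubic graph. Each edge of $X$ is either a line of $G$ or a subdiagram attached by two lines, and we say that the edge carries the legs of this subdiagram. By the assumption of Theorem~1, no edge carries more than $m-2$ legs, and an edge containing a loop carries at least two.

We fix a path through each edge, so that cycles of $X$ become cycles of $G$. Any cycle of $G$ is a sum of such cycles and of cycles $u$ lying inside one edge. For the latter, $T_e(u)=0$ on the lines at the junctions of $X$. This follows from rule (A) and Lemma~2, since at least two legs lie outside that edge.

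We call $X$ {\it inert} if $T_e(u)=[0,u_ea_e]$ for all $u$ and all lines $e$ at its junctions. For such lines $\delta k_e$ has no quadratic term.

\Section{Solution on one block}
We first show that a nonplanar block is inert. It contains a subdivision of $K_{3,3}$, which we view as a hexagon with three chords. Deleting one chord leaves a planar three-connected graph, with the other two chords on opposite sides of the hexagon. Let $g_i$ be the vector at an end of chord $i$, for the cyclic order that puts this chord inside. The sum rule gives $g_1=-g_2=g_3=-g_1$, so all $g_i$ vanish. The same sign obstruction excludes anyons on nonplanar three-connected graphs~\cite{Anyons}. Every other junction of $X$ is joined to one of these by three disjoint paths, so the sum rule gives $g=0$ there too.

By \eqn{eq:junction}, the quantity $T^v(u)=T_e(u)-[0,u_ea_e]$ is now the same for the three lines at a junction $v$. Let an edge $E$ join $v$ to $v'$. The difference $T^v(u)-T^{v'}(u)$ vanishes when $u_E=0$, so it equals $u_E\eta_E$ for some $\eta_E$. Summing around a second cycle $u'$ gives $\sum_Eu'_Eu_E\eta_E=0$. Any edge of $X$ is the only common edge of some pair of cycles, so $\eta_E=0$. Hence $T^v(u)=T(u)$ is independent of $v$, and it annihilates the legs carried by $E$ whenever $u_E=0$.

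Suppose some edge $E$ carries two or more legs. Lemma~2 then gives $T(u)=u_ET_0$. Any other edge is avoided by some cycle through $E$, so $T_0$ annihilates all legs not carried by $E$. There are at least two of these, so $T_0=0$. Otherwise four legs lie on four different edges. Two three-edge cuts of $X$ cannot share two edges, so the flows through some three of these edges are independent. Every $u$ is then a sum of flows that each avoid two legs, and again $T=0$.

Next let $X$ be planar. We say that a face {\it misses} the legs carried by the edges not on its boundary. By rule (A), $T_h$ annihilates these legs. So $T_h=0$ unless $h$ misses at most one leg, in which case we call $h$ {\it good}. Two faces share at most one edge. If there are two good faces, their common edge must therefore carry exactly $m-2$ legs, and they miss two different legs $p$ and $q$. A third good face would also have to contain that edge, which is impossible. This leaves three cases.

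If there is no good face, then all $T_h$ vanish. Whenever this happens, Eqs.~\eqref{eq:border} and \eqref{eq:sumrule} show that $X$ is inert.

If there is one good face $h$, the sum rule gives $a_h=0$. If $h$ misses a leg $p$, Lemma~2 gives $c_h\propto p$ for massless $p$ and $c_h=0$ for massive $p$.

If there are two good faces $h,h'$, missing $p$ and $q$, then $a_h=-a_{h'}=a$. Suppose $p$ is massive. Lemma~2 gives $a\propto p$, and also either $a\cdot q=0$ or $a\propto q$. So $a=0$, and $c_h,c_{h'}$ are restricted as in the previous case. Suppose instead that both legs are massless. Then $X$ without the common edge is a crossed end. Evaluating \eqn{eq:annih} for $h$ at $y=q$, and for $h'$ at $y=p$, gives
\begin{equation}
c_h=\alpha p+\kappa'\,,\quad c_{h'}=\beta q+\kappa'\,,\quad \kappa'=\frac{\epsilon(a,p,q)}{p\cdot q}\,,
\label{eq:crossed}
\end{equation}
for some $\alpha,\beta$. Since $a\cdot p=a\cdot q=0$, the vector $a$ vanishes if $\kappa'$ does.

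Define $\Lambda_X=c_h$ if there is one good face and $\Lambda_X=c_h-c_{h'}$ if there are two. For all other blocks set $\Lambda_X=0$. Call $X$ {\it full} if it is planar and has a face that misses no leg. We have shown that
\begin{equation}
\Lambda_X\in\text{span}\{\text{massless legs missed by good faces}\}
\label{eq:span}
\end{equation}
whenever $X$ is not full. Moreover, if $\Lambda_X=0$, then $X$ is inert unless it forms a crossed end with $\kappa'\neq0$.

\Section{Joining the blocks}
The blocks of $G$ are linked through two-line cuts. Let $X$ and $X'$ be neighbors, so that each lies within an edge of the other, and let $E$ be the edge of $X$ that contains $X'$. Since $E$ carries at least two legs, any good face of $X$ borders $E$.

Take a simple cycle $u$ that follows a face bordering $E$, or any cycle through $E$ if $X$ is nonplanar. By Eqs.~\eqref{eq:border} and \eqref{eq:sumrule}, $c_e(u)=\pm\Lambda_X/2$ on the line by which $u$ enters $E$. This value does not depend on the route of $u$ inside $E$, so we may choose the route in the same way with respect to $X'$. Rule (B) then gives $\Lambda_X=\pm\Lambda_{X'}$. Up to signs, there is thus a single vector $\Lambda$ for the whole diagram.

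For a boost $K_b$, sending momentum around a face shifts only the dual points on one side of its boundary. Equation~\eqref{eq:boost} then gives $\Lambda=\pm b$. Likewise transformation (iv) has $\Lambda=\pm P$. We use these to remove $\Lambda$.

If all blocks are full, we can join their drawings with the good faces merged into the outer region. Then $G$ is planar, and we subtract a dual conformal boost.

If exactly one block is not full, the same construction shows that removing any leg in \eqn{eq:span} makes $G$ planar. We subtract the corresponding boosts (ii).

If two or more blocks are not full, their spans \eqref{eq:span} involve disjoint sets of at most two legs. This is because a leg missed by a good face is alone on an edge of its block, which can hold for only one block. By genericity the spans meet only in zero, with one exception. For $m=4$ there can be two crossed ends with all other blocks full, and then $\Lambda\propto p+q$. In that case we subtract (iv).

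Now $\Lambda=0$. The transformation \eqref{eq:third} has $\Lambda=0$ and $g=\pm\kappa/2$ on its crossed end, so it has $\kappa'=\mp\kappa/2$. Subtracting these transformations makes every block inert. Each line differs by external momenta from a line at a junction, so all $\delta k_e$ are now of degree at most one. We can therefore choose the $A_e$ constant. The vertex equations then force all $A_e$ to equal one element $A\in\mathfrak g$, with $\delta p_i=Ap_i$. This proves Theorem~1.

Call a sequence of lines between two consecutive junctions a {\it chain}. We will need the following consequence.

\Result{Corollary}{Let $G$ be as in Theorem~1. If $G$ is not planar and no massless leg is the only leg on its chain, then all admissible transformations are combinations of Lorentz transformations and the dilatation.}

Indeed, a leg that shares its chain with another can be drawn next to it, so removing it cannot make $G$ planar. Such a leg also cannot belong to a crossed end, since the two legs of a crossed end lie on different chains and are alone there.

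\Section{Amplitudes without a hidden symmetry}
A diagram without symmetry might be avoidable by rewriting the amplitude, so we now show that such diagrams are forced by unitarity. By a {\it local representation} we mean any sum of diagrams, with simple propagators and numerators polynomial in the loop momenta, that reproduces the four-dimensional generalized cuts~\cite{Unitarity}. Equation~\eqref{eq:rep} is an example. A cut receives contributions only from the terms that contain all of its lines.

\Result{Theorem 2}{Consider the $L$-loop $n$-point MHV amplitude of $\NeqFour$ sYM theory, with gauge group $SU(N)$ and $N$ sufficiently large. Let $L=2$ and $n\ge6$, or $L\ge3$ and $n\ge4$. Then every local representation contains a term with no admissible symmetry other than Lorentz transformations and dilatations.}

We take particles 1 and 2 to be gluons of negative helicity and all others to be gluons of positive helicity. Two on-shell lines with total momentum $P$ are parametrized by two free spinors,
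\begin{equation}
\ell=\frac{|\mu\rangle\langle\nu|P}{\vev{\nu\mu}}\,,\qquad P-\ell=\frac{|\nu\rangle\langle\mu|P}{\vev{\mu\nu}}\,.
\label{eq:twoparticle}
\end{equation}
An MHV tree with these two lines and $r$ further particles is a nonzero factor times~\cite{DDM}
\begin{equation}
\sum_{\sigma}\frac{F^{\sigma_1}\cdots F^{\sigma_r}}{\vev{\mu\,\sigma_1}\vev{\sigma_1\sigma_2}\cdots\vev{\sigma_r\,\nu}\vev{\nu\mu}}\,,
\label{eq:DDM}
\end{equation}
where the $F$ are adjoint generators. The kinematic factors for different orderings $\sigma$ are linearly independent.

Consider first $L=2$. Split the particles into the clusters $(12)$, $(34)$ and $(5\ldots n)$, with momenta $P_1,P_2,P_3$. Take the six-line cut in which three trees, one for each cluster, are each joined to the same two three-point vertices. Using \eqn{eq:twoparticle} with the same $\mu,\nu$ for all three $P_i$ solves the cut conditions, because $\sum_iP_i=0$.

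Both three-point vertices are then antiholomorphic. The tree containing particles 1 and 2 fixes the states on its two lines, and the vertices in turn fix the other four. The state sum thus has a single term, in which all three trees are MHV. The square brackets in the three-point amplitudes are proportional to $\langle\mu|P_1P_2|\mu\rangle$ or $\langle\nu|P_1P_2|\nu\rangle$, and they are nonzero also at $\mu=\lambda_1$. We take the further residue at $\vev{\mu1}=0$.

For $L\ge3$ we use a sequence of two-particle cuts in the channel $p_1+p_2$. From left to right, the pieces are a tree with particles $(12)$, then $L-3$ four-point trees, then a one-loop box with all four lines cut, and finally a tree with particles $(3\ldots n)$. The two lines entering the box from the left end on opposite corners. Each two-particle state sum again has a single term. The cut box equals $st\,A^{\rm tree}$ in its own kinematics~\cite{Unitarity}.

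Label the spinors of the two-particle cuts by $\mu_j,\nu_j$, with $j=1,\ldots,L-1$. We take one further residue in each tree, at
\begin{equation}
\vev{\mu_11}=\vev{\mu_j\mu_{j+1}}=\vev{\mu_{L-1}3}=0\,,
\label{eq:residues}
\end{equation}
where $j=1,\ldots,L-3$. These conditions are independent, and the box stays nondegenerate for generic $\nu_j$.

In both cases \eqn{eq:DDM} shows that the result is a sum of linearly independent functions. Each multiplies the color factor of a cubic diagram in which every cluster is strung along one chain.

These color factors are nonzero. Write each structure constant as a difference of two traces, and consider the product of one trace for each cluster, at the highest power of $N$. The contributions come from the planar drawings of the vacuum diagram in which each cluster lies in a face of its own, and such drawings exist. Two of them differ by reflecting blocks and by moving whole clusters across their chains. A block has an even number of junctions, and moving a two-particle cluster reverses two vertices. The side of a longer cluster is fixed by the order in its trace. All contributions therefore have the same sign.

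The residue is thus nonzero, and some term of the representation must contribute to it. For $L=2$ this term contains the six cut lines and at least one more loop-dependent propagator. Its diagram is cubic, has at least four legs, and has at least two particles on each of its three chains.

For $L\ge3$, each bracket in \eqn{eq:residues} occurs only in the propagators of its own tree. The term therefore contains all cut lines and a loop-dependent propagator in every tree. The intermediate trees become ladder rungs, and each end chain has at least two legs. The box forms a tetrahedral block, in which two opposite edges carry the legs.

In either case the diagram is not planar and satisfies the assumptions of the Corollary. This proves Theorem~2. The simplest diagrams without symmetry are the two-loop diagram with a pair of particles on each chain, and the three-loop tetrahedron with a pair of particles on each of two opposite edges.

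\Section{Next-to-planar cuts at all loop orders}
Theorem~1 leaves room for a symmetry acting on the external kinematics only in the next-to-planar sector. We now show that the theory has this symmetry on its cuts. The argument adapts the planar one of Refs.~\cite{PlanarCuts} to an annulus.

Consider a cut built from color-ordered tree superamplitudes with at least four legs each. Suppose it can be drawn in the plane with $n-1$ particles on the outer boundary and one particle $p$ ending in an inner region. Let $x_0$ be the dual point of that region and $x_1,\ldots,x_{n-1}$ those of the outer regions. The numbers $t_i=p\cdot x_i$ are unaffected by shifts by $p$. Let $\text{PT}_j$ be the Parke--Taylor factor of the outer ordering with $p$ inserted in region $j$, and let $\mathcal C$ be the cut with the overall delta functions removed.

\Result{Theorem 3}{For any loop order, multiplicity and helicity sector, and any two outer regions $j\ne k$,
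\begin{equation}
\mathcal C={\rm PT}_j\,\mathcal I_j+{\rm PT}_k\,\mathcal I_k\,,\qquad
\mathcal I_k=\frac{t_0-t_j}{t_k-t_j}\,\frac{\mathcal C}{{\rm PT}_k}\,,
\label{eq:twoterm}
\end{equation}
with $\mathcal I_j$ given by $j\leftrightarrow k$. Both $\mathcal I_j$ and $\mathcal I_k$ are invariant under the boost along $p$. The same holds for any further residue of the cut.}

Write vectors as $2\times2$ matrices, with $x\bar b+b\bar x=2x\cdot b$. On dual superspace the boost acts as
\begin{equation}
\delta x=-\tfrac12x\bar bx\,,\;\;
\delta\theta=-\tfrac12x\bar b\theta\,,\;\;
\delta\lambda=-\tfrac14(x+x')\bar b\lambda\,,
\label{eq:super}
\end{equation}
where $\lambda$ is the spinor of the line between $x$ and $x'$. We have used the little group to make the last formula symmetric in the two regions.

A tree superamplitude is $\delta^4(P)\delta^8(Q)F$, where $F$ is the Parke--Taylor factor times a dual conformal invariant~\cite{DHKS,BHT}. Since $(x-x')\bar b\lambda=2b\cdot(x-x')\lambda$, the bracket of two adjacent legs has weight $-\frac12b\cdot(x_i+x_{i+2})$. Hence $F$ has weight $+b\cdot x$ for each of its corners.

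On the annulus, $(x,\theta)$ is defined only up to multiples of $(p,\lambda_p\eta_p)$. For $b=p$ we have $p\bar p=0$ and $\bar p\lambda_p=0$, so these shifts drop out of \eqn{eq:super} and the particle $p$ is fixed. The transformation is therefore well defined on the cut, which we write as
\begin{equation}
\mathcal C=\prod_{\rm inner}d^4x\int\prod_{\rm inner}d^8\theta\,
\prod_e\delta(k_e^2)\,\delta^4(\vev{\lambda_eq_e})\prod_vF_v\,.
\end{equation}
Here $q_e$ is the supermomentum in line $e$, given by the difference of the adjacent $\theta$'s. The fermionic delta function comes from integrating $\delta^8(q_e-\lambda_e\eta_e)$ over $\eta_e$.

The weights of $d^4x$ and $d^8\theta$ are $-4t$ and $+4t$, which cancel. For a line between regions $t$ and $t'$, $\delta(k_e^2)$ has weight $t+t'$. Each of the four components of $\vev{\lambda_eq_e}$ has weight $-\frac12(t+t')$, so the line has total weight $-(t+t')$.

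A region thus contributes $t$ times the number of its corners minus the number of its internal sides. This difference is one for each outer region and for the region containing $p$, and zero for all others. We conclude that
\begin{equation}
\delta\mathcal C=\Big(t_0+\sum_{i=1}^{n-1}t_i\Big)\mathcal C\,.
\end{equation}

The cut itself is not invariant, because $t_0$ depends on the loop momenta. However, $\delta t=-t^2$, so $(t_0-t_j)/(t_k-t_j)$ has weight $t_k-t_0$. The factor $\text{PT}_k$ has weight $t_k+\sum_{i=1}^{n-1}t_i$. Hence $\mathcal I_k$ is invariant. The two ratios appearing in $\mathcal I_j$ and $\mathcal I_k$ add to one, which gives \eqn{eq:twoterm}. Residues inherit the invariance because the boost rescales every propagator. This proves Theorem~3.

As a check, take the crossed double box in the notation of Ref.~\cite{BESZ}, with $p=p_3$ and $x_0=x_5$. On the cut, $t_0-t_1\propto(l_5+p_3)^2$ and $t_0-t_3\propto(l_5+p_4)^2$. These are the two numerators whose invariance was found there.

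\Section{Conclusions}
We have determined all local transformations without poles at infinity for a class of cubic diagrams with any number of loops and legs. Up to Lorentz transformations and dilatations, the dual conformal and directional boosts are the only ones that act on the external momenta. Beyond one loop, the four- and five-point amplitudes treated in Ref.~\cite{BESZ} are the only cases in which the full-color MHV amplitude can be written with a symmetry of this type in every term. What extends to all orders is the symmetry of the next-to-planar cuts, each of which splits into two invariants with Parke--Taylor coefficients.

These results have definite limits. Theorems~1 and~2 say nothing about vector fields of higher degree in the loop momenta, such as those used in unitarity-compatible integration by parts~\cite{IBP}, which have poles at infinity. They also do not address nonlocal symmetries of Yangian type, or symmetries that mix different diagrams. Theorem~3 concerns four-dimensional cuts, and we have not constructed off-shell numerators or studied the infrared anomaly. If a symmetry explains the simple singularity structure of general nonplanar integrands, it must lie outside the class studied here.

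\end{document}
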